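\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref,fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rk}{\mathbb{R}^k}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uD}{\mathrm{D}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ex}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Traces on submanifolds of bounded geometry:\\ A short proof without Fermi coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gro\ss{}e and Schneider determined the traces of fractional Sobolev spaces on submanifolds of bounded geometry and constructed a bounded linear extension operator. We give a short proof of their theorem under the same hypotheses. The submanifold is flattened by an explicit perturbation of geodesic normal coordinates, whose derivatives are read off from the Gauss formula. The collar enters only through a nearest point argument. The proof carries over to vector bundles and to Triebel-Lizorkin and Besov spaces, and it shows exactly when the trace remains bounded without a collar.
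\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the Trace Theorem of Gro\ss{}e and Schneider \cite{GS} for fractional Sobolev spaces on noncompact Riemannian manifolds. For compact manifolds the theorem follows at once from its Euclidean model. In the noncompact case the difficulty is to flatten the submanifold with uniform bounds, and this is the part that we simplify.

Let $N^k$ be a submanifold of a Riemannian manifold $(M^n,g)$, $k<n$. The pair $(M,N)$ is of bounded geometry if $M$ is of bounded geometry, $N$ has positive injectivity radius and a collar of fixed width, and the second fundamental form of $N$ is bounded together with all its covariant derivatives, see Definition \ref{pair}. For such pairs, $1<p<\infty$ and $s>\frac{n-k}{p}$, the main result of \cite{GS} is that
\begin{equation}\label{intro-1}
\Tr_N H^s_p(M)=B^{s-\frac{n-k}{p}}_{p,p}(N)
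\end{equation}
and that $\Tr_N$ has a bounded linear right inverse \cite[Theorem 27, Remark 31]{GS}. (Numbers refer to the arXiv version.) This is Theorem \ref{main} below.

For totally geodesic $N$, which are flat in the normal coordinates of $M$, the result is due to Skrzypczak \cite{Skr}. The general case is treated in \cite{GS} with Fermi coordinates, following Schick's work \cite{Schick} on boundaries. One chooses frames of the normal bundle, bounds the metric by Warner's comparison theorem \cite{War}, estimates the derivatives of two composed geodesic flows, and builds a partition of unity on $M$ that matches the tube around $N$ with its complement \cite[Lemmas 5, 21, 22, 24, 25]{GS}. The recent monograph \cite{VSD} also approaches traces through Fermi charts with adapted frames and cut-off functions. We know of no earlier proof of \eqref{intro-1} in this generality that avoids them.

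We do without the normal frames, Warner's theorem, the flow estimates and the adapted partition of unity. The point is that a trace does not depend on how the transversal coordinate lines leave $N$, so these need not be geodesics, nor orthogonal to $N$. Let $u_x$ be the inclusion $N\to M$, written in the normal coordinates of $N$ and of $M$ at $x\in N$. We compose the normal chart of $M$ with
\begin{equation}\label{intro-2}
\Phi_x(y,t)=u_x(y)+(0,t),\qquad (y,t)\in\rk\times\R^{n-k}.
\end{equation}
The Gauss formula expresses each derivative of $u_x$ as a polynomial in bounded quantities (Lemma \ref{maps}). Hence $\Phi_x$ is close to the identity on a ball of fixed size, and for $t=0$ the new chart is exactly the normal chart of $N$. A nearest point argument shows that no other part of $N$ comes near $x$ (Lemma \ref{sheet}). The Euclidean theorem can then be applied chart by chart. Besides standard interpolation theory, we quote only the Euclidean trace theorem and Eichhorn's bounds for the metric of a single manifold in normal coordinates. Both are also used in \cite{GS}.

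The ingredients have well-known relatives. Formula \eqref{intro-2} comes from the textbook proof of the immersion theorem. Lemma \ref{maps} belongs to Eichhorn's theory of bounded maps \cite{Eic93}; we include a proof. Uniform graph representations of submanifolds are derived from the second fundamental form by Smith \cite[Section 3]{Smi} and are the starting point of Eldering \cite[Section 2.3]{Eld}. For boundaries, Amann \cite{Ama} and Lyko \cite{Lyk} obtain trace results in settings where uniform flattening charts are part of the hypotheses. Nearest point arguments are familiar from sets of positive reach \cite{Fed}. Finally, we localize and glue as in \cite{Skr, Tri92, GS}. Our contribution is the short passage from the hypotheses of \cite{GS} to the Euclidean theorem.

The proof of \eqref{intro-1} is complete at the end of Section \ref{sec-trace}. Section \ref{sec-vb} treats vector bundles. In Section \ref{sec-out} we characterize the boundedness of the trace when there is no collar, and we recover the results of \cite{GS} on traces of Triebel-Lizorkin and Besov spaces.

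\section{Preliminaries and notations}

\paragraph{\bf General notations.}
We write $B^n_r$ for the open ball of radius $r$ about $0\in\rn$, and $\cD$ for spaces of smooth compactly supported functions. A function with compact support in a chart is extended by zero. Repeated coordinate indices are summed. The symbol $\lesssim$ means $\leq$ up to a constant that is independent of the functions and of the individual charts involved.

A family of smooth maps between open subsets of Euclidean spaces is \emph{uniformly smooth} if, for each $j\geq0$, the derivatives of order $j$ of all its members have a common bound. Products and compositions preserve this property. By Cramer's rule, so does inversion of diffeomorphisms whose domains lie in a fixed ball and whose Jacobian determinants are uniformly bounded away from zero.

\medskip
\paragraph{\bf Function spaces on $\rn$.}
Except in Section \ref{sec-F}, we assume $1<p<\infty$ and $s>0$, and $A$ stands for either the Bessel potential space $H^s_p$ or the Besov space $B^s_{p,p}$. For an integer $m>s$, these arise by complex and real interpolation \cite[Theorems 6.4.5, 6.2.4]{BL}:
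\begin{equation}\label{interp}
H^s_p(\rn)=[L_p(\rn),W^m_p(\rn)]_{s/m},\qquad B^s_{p,p}(\rn)=(L_p(\rn),W^m_p(\rn))_{s/m,\,p}.
\end{equation}

\begin{lem}\label{change}
Let $\mu:U\to V$ be a diffeomorphism between open subsets of $\rn$, and let $\varphi\in\cD(U)$. Then
\[
\Vert\varphi\cdot(v\circ\mu)\Vert_{A(\rn)}\leq c\,\Vert v\Vert_{A(\rn)},
\]
where $c$ depends only on $n,s,p$, on bounds for finitely many derivatives of $\varphi$ and $\mu$, and on a positive lower bound for $|\det d\mu|$.
\end{lem}

\begin{proof}
For $L_p$ and $W^m_p$ in place of $A$ this follows from the product rule, the chain rule and a change of variables. Now use \eqref{interp}.
\end{proof}

\begin{thm}[{\cite[Section 2.7.2]{Tri83}}]\label{flat}
Let $s':=s-\frac{n-k}{p}>0$. The map $v\mapsto v(\cdot,0)$ extends from $\cD(\rk\times\R^{n-k})$ to a bounded operator $\tr:H^s_p(\rn)\to B^{s'}_{p,p}(\rk)$, which has a bounded linear right inverse $\ext$.
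\end{thm}

For $k=0$ the target space is $\mathbb C$, and this is the Sobolev embedding.

\medskip
\paragraph{\bf Notations concerning manifolds.}
Manifolds have no boundary and may be disconnected. The distance on $M$ is $d_M$, and $B^M_r(x)$ is the open metric ball. Let $R$ be smaller than the injectivity radius. An orthonormal basis $(e_i)$ of $T_xM$ defines the \emph{normal chart}
\[
\kappa_x:B^n_R\to B^M_R(x),\qquad \kappa_x(\xi)=\exp^M_x(\xi^ie_i),
\]
which satisfies $d_M(x,\kappa_x(\xi))=|\xi|$. The differential $d\iota$ of a smooth map $\iota:X\to M$ between Riemannian manifolds is a section of $T^*X\otimes\iota^*TM$. Its covariant derivatives $\nabla^jd\iota$ are formed with the two Levi-Civita connections.

\section{Sobolev spaces on manifolds of bounded geometry}

\begin{defi}
A Riemannian manifold $(M,g)$ is \emph{of bounded geometry} if it has positive injectivity radius and each covariant derivative $\nabla^jR^M$, $j\geq0$, of its curvature tensor is bounded.
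\end{defi}

\begin{thm}[{\cite[Theorem A]{Eic91}, see also \cite[Theorem 2.5]{Schick}}]\label{eich}
If $M$ is of bounded geometry and $R>0$ is small enough, then the coefficients $g_{ij}$ and $g^{ij}$ in the normal charts of radius $R$ are uniformly smooth. Hence so are the Christoffel symbols ${}^M\Gamma^a_{bc}$.
\end{thm}

We fix such an $R$. When two manifolds are involved, we use the same $R$ for both.

\subsection{Maps in geodesic normal coordinates}

\begin{lem}\label{maps}
Let $X$ and $M$ be of bounded geometry, and let $\iota:X\to M$ be a smooth map such that $\nabla^jd\iota$ is bounded for each $j\geq0$. Then the maps $u=\kappa^{-1}\circ\iota\circ\lambda$, where $\lambda$ and $\kappa$ run through the normal charts of $X$ and $M$, are uniformly smooth.
\end{lem}

\begin{proof}
We have $|u|<R$. Let $T^a_{i_1\dots i_j}$ be the components of $\nabla^{j-1}d\iota$ in the two charts. By the definition of the covariant derivative, $\partial_iu^a=T^a_i$ and
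\begin{equation}\label{gauss}
\partial_mT^a_{i_1\dots i_j}=T^a_{mi_1\dots i_j}+\sum_{\nu=1}^j{}^X\Gamma^b_{mi_\nu}\,T^a_{i_1\dots i_{\nu-1}\,b\,i_{\nu+1}\dots i_j}-({}^M\Gamma^a_{bc}\circ u)\,T^b_m\,T^c_{i_1\dots i_j}.
\end{equation}
Consider the functions
\[
T^a_{i_1\dots i_j},\qquad \uD^\fa\,{}^X\Gamma^b_{mi},\qquad (\uD^\fa\,{}^M\Gamma^a_{bc})\circ u,
\]
where $j\geq1$ and $\uD^\fa$ is a partial derivative of any order. Each of them is bounded independently of the charts, by the hypothesis and Theorem \ref{eich}. By \eqref{gauss} and the chain rule, each first derivative of a function in this list is a universal polynomial in functions of the list. So every derivative of $u$ of positive order is such a polynomial.
\end{proof}

The case $\iota=\Id_M$, where $\nabla d\iota=0$, shows that the transition maps between normal charts of $M$ are uniformly smooth. Their inverses are again transition maps.

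\subsection{Sobolev and Besov norms}

Let $M$ be of bounded geometry. We call a family of points of $M$ \emph{sparse} if the number of its members in a ball of radius $R$ is bounded independently of the ball. If the points are $\delta$-separated for some $\delta>0$, i.e., have mutual distances at least $\delta$, then the family is sparse, because normal charts are uniformly Lipschitz.

For $0<r\leq R/12$ choose a maximal $r/2$-separated family $(p_\beta)_{\beta\in J}$, normal charts $\kappa_\beta$ at $p_\beta$, and $0\leq\psi\in\cD(B^n_r)$ with $\psi=1$ on $B^n_{r/2}$. The functions $h_\beta=\psi\circ\kappa_\beta^{-1}\big/\sum_\gamma\psi\circ\kappa_\gamma^{-1}$ form a partition of unity with $\supp h_\beta\subset B^M_r(p_\beta)$, and the $h_\beta\circ\kappa_\beta$ are uniformly smooth. We call $(p_\beta,\kappa_\beta,h_\beta)_{\beta\in J}$ a \emph{geodesic trivialization of radius $r$}.

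\begin{defi}\label{spaces}
The space $A(M)$ consists of the distributions $f$ on $M$ for which
\begin{equation}\label{norm}
\Vert f\Vert^p_{A(M)}:=\sum_{\beta\in J}\Vert f_\beta\Vert^p_{A(\rn)}<\infty,\qquad\text{where } f_\beta:=(h_\beta f)\circ\kappa_\beta.
\end{equation}
\end{defi}

We shall estimate this norm in slightly perturbed charts, which need not cover $M$.

\begin{defi}[\bf Almost normal charts]
Let $0<\rho\leq R/6$. An \emph{almost normal chart} at $x\in M$ is a map $\sigma=\kappa_x\circ\Phi:B^n_\rho\to M$, where $\Phi:B^n_\rho\to\rn$ is smooth, $\Phi(0)=0$ and $\Vert d\Phi-\Id\Vert\leq\frac12$.
\end{defi}

Since $\Phi-\Id$ is $\frac12$-Lipschitz, $\Phi$ is a diffeomorphism onto an open set, $|\det d\Phi|\geq2^{-n}$, and
\begin{equation}\label{bilip}
\tfrac12|\xi|\leq d_M(x,\sigma(\xi))=|\Phi(\xi)|\leq\tfrac32|\xi|.
\end{equation}
In particular, $\sigma(B^n_\rho)\subset B^M_{R/4}(x)$. The next lemma is the usual finite overlap argument, cf.\ \cite[Section 7.2]{Tri92} and \cite[Theorem 14]{GS}.

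\begin{lem}\label{loc}
Let $\sigma_\alpha=\kappa_{x_\alpha}\circ\Phi_\alpha:B^n_\rho\to M$ be almost normal charts at a sparse family of points $(x_\alpha)_{\alpha\in I}$, and let $\varphi_\alpha\in\cD(B^n_\rho)$. If the $\Phi_\alpha$ and the $\varphi_\alpha$ are uniformly smooth, then
\begin{align}
\sum_\alpha\Vert\varphi_\alpha\cdot(f\circ\sigma_\alpha)\Vert^p_{A(\rn)}&\lesssim\Vert f\Vert^p_{A(M)},\label{cut}\\
\Big\Vert\sum_\alpha(\varphi_\alpha v_\alpha)\circ\sigma_\alpha^{-1}\Big\Vert^p_{A(M)}&\lesssim\sum_\alpha\Vert v_\alpha\Vert^p_{A(\rn)}\label{paste}
\end{align}
for all $f\in A(M)$ and $v_\alpha\in A(\rn)$. The constants depend on the given families only through the assumed bounds.
\end{lem}

\begin{proof}
Write $\alpha\sim\beta$ if $d_M(x_\alpha,p_\beta)<R/2$. Both families are sparse, so each index is related to boundedly many others. If $\alpha\not\sim\beta$, then $h_\beta$ vanishes on the image of $\sigma_\alpha$. If $\alpha\sim\beta$, then $\mu_{\alpha\beta}=\kappa_\beta^{-1}\circ\sigma_\alpha$ is defined on all of $B^n_\rho$, and these maps and their inverses are uniformly smooth. Let $F$ be the locally finite sum on the left of \eqref{paste}. Then
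\[
\varphi_\alpha\cdot(f\circ\sigma_\alpha)=\sum_{\beta:\,\alpha\sim\beta}\varphi_\alpha\cdot(f_\beta\circ\mu_{\alpha\beta}),\qquad
F_\beta=\sum_{\alpha:\,\alpha\sim\beta}(h_\beta\circ\kappa_\beta)(\varphi_\alpha\circ\mu_{\alpha\beta}^{-1})\cdot(v_\alpha\circ\mu_{\alpha\beta}^{-1}).
\]
By Lemma \ref{change} the summands have norms $\lesssim\Vert f_\beta\Vert_{A(\rn)}$ and $\lesssim\Vert v_\alpha\Vert_{A(\rn)}$, respectively. Take $p$-th powers and sum over $\alpha$, respectively $\beta$.
\end{proof}

\begin{rem}\label{basic}
The basic properties of $A(M)$, for which see \cite[Chapter 7]{Tri92}, follow from the case $\Phi_\alpha=\Id$. By \eqref{cut}, any two geodesic trivializations give equivalent norms. Let $\chi\in\cD(B^n_{R/6})$ equal $1$ on $B^n_r$. By \eqref{paste}, the map $(v_\beta)\mapsto\sum_\beta(\chi v_\beta)\circ\kappa_\beta^{-1}$ is a bounded left inverse of $f\mapsto(f_\beta)$. So $A(M)$ is a retract of $\ell_p(A(\rn))$. It is therefore complete, and $\cD(M)$ is dense in it, since finite sequences of test functions are dense in $\ell_p(A(\rn))$. Moreover, by \cite[Theorems 1.2.4, 1.18.1]{Tri78}, the space $B^s_{p,p}(M)$ arises from Sobolev spaces by real interpolation, which is how it is defined in \cite{GS}.
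\end{rem}

\section{Coordinates on submanifolds and the Trace Theorem}\label{sec-trace}

Let $\iota:N^k\to M^n$, $k<n$, be an injective immersion. We regard $N$ as a subset of $M$, but equip it with its own topology, the induced metric and the intrinsic distance $d_N\geq d_M$. Its second fundamental form is $l(X,Y)=\nabla^M_XY-\nabla^N_XY$, that is,
\begin{equation}\label{l}
l=\nabla d\iota.
\end{equation}
Thus \eqref{gauss} with $j=1$ is the Gauss formula.

\begin{defi}[{\cite[Definition 18]{GS}}]\label{pair}
The pair $(M,N)$ is \emph{of bounded geometry} if the following hold.
\begin{itemize}
\item[(i)] $M$ is of bounded geometry.
\item[(ii)] $N$ has positive injectivity radius.
\item[(iii)] $N$ has a collar: for some $r_\partial>0$ the normal balls
\[
B^\perp(x)=\{z\in M\mid d_M(x,z)\leq r_\partial,\text{ and } d_M(\cdot,z)|_N \text{ has a local minimum at }x\},\qquad x\in N,
\]
are pairwise disjoint.
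\item[(iv)] $\nabla^jl$ is bounded for each $j\geq0$.
\end{itemize}
\end{defi}

\begin{rem}
In \cite{GS} the tensor $l$ is called the mean curvature. It makes no difference in (iv) whether $l$ is differentiated with the connection of $\iota^*TM$ or with the normal connection $\nabla^\perp$. Indeed, by the Gauss and Weingarten formulas the former differs from $\nabla^N\oplus\nabla^\perp$ by contractions with $l$. So the two versions of $\nabla^jl$ differ by a polynomial in derivatives of $l$ of lower order.
\end{rem}

\subsection{Flattening charts}

\begin{lem}\label{charts}
Assume (i), (ii) and (iv) of Definition \ref{pair}. Then $N$ is of bounded geometry, and the following holds for every sufficiently small $\rho>0$. For each $x\in N$ and each normal chart $\lambda_x$ of $N$ at $x$ there is an almost normal chart $\sigma_x=\kappa_x\circ\Phi_x:B^n_\rho\to M$ with
\begin{equation}\label{restrict}
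\sigma_x(y,0)=\lambda_x(y)\qquad\text{for } y\in B^k_\rho,
\end{equation}
and the maps $\Phi_x$ are uniformly smooth.
\end{lem}

\begin{proof}
By \eqref{l} and (iv), all $\nabla^jd\iota$ are bounded. With $*$ denoting linear combinations of metric contractions, the Gauss equation reads
\[
R^N=(R^M\circ\iota)*d\iota*d\iota*d\iota*d\iota+l*l.
\]
For each tensor field $S$ on $M$ we have $\nabla(S\circ\iota)=((\nabla S)\circ\iota)*d\iota$. So the product rule shows that all $\nabla^jR^N$ are bounded, and by (ii) $N$ is of bounded geometry.

Extend the basis of $T_xN$ that defines $\lambda_x$ to an orthonormal basis of $T_xM$, and let $\kappa_x$ be the resulting normal chart of $M$. Since $d_M\leq d_N$, the map $u_x=\kappa_x^{-1}\circ\lambda_x$ is defined on $B^k_R$. Put
\[
\Phi_x(y,t)=u_x(y)+(0,t),\qquad (y,t)\in B^n_R.
\]
These maps are uniformly smooth by Lemma \ref{maps}, and they satisfy $\Phi_x(0)=0$ and $d\Phi_x(0)=\Id$. Hence $\Vert d\Phi_x-\Id\Vert\leq\frac12$ on $B^n_\rho$ for small $\rho$ independent of $x$. Identity \eqref{restrict} holds by construction.
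\end{proof}

The collar is used only in the next lemma.

\begin{lem}\label{sheet}
Let $(M,N)$ be of bounded geometry, and take $\rho\leq r_\partial$ in Lemma \ref{charts}. If $x,z\in N$ and $d_M(x,z)<\rho/4$, then $d_N(x,z)\leq2d_M(x,z)$. Moreover,
\begin{equation}\label{one}
N\cap\sigma_x(B^n_{\rho/6})=\lambda_x(B^k_{\rho/6}).
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be the compact ball $\{x'\in N\mid d_N(x,x')\leq\rho\}$. By \eqref{bilip}, \eqref{restrict} and continuity,
\begin{equation}\label{onK}
d_N(x,x')\leq2d_M(x,x')\qquad\text{for all }x'\in K.
\end{equation}
Choose $x'\in K$ that minimizes $d_M(\cdot,z)$ on $K$. Then $d_M(x',z)\leq d_M(x,z)<\rho/4$, so $d_M(x,x')<\rho/2$, and \eqref{onK} gives $d_N(x,x')<\rho$. Thus $K$ is a neighbourhood of $x'$ in $N$, and therefore $z\in B^\perp(x')$. Trivially $z\in B^\perp(z)$. By (iii) we get $z=x'\in K$, and \eqref{onK} proves the first claim.

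Now let $z=\sigma_x(\xi)\in N$ with $|\xi|<\rho/6$. By \eqref{bilip} we have $d_M(x,z)<\rho/4$, so $z=\lambda_x(y)=\sigma_x(y,0)$ for some $y\in B^k_{\rho/2}$. As $\sigma_x$ is injective, $\xi=(y,0)$. This is one inclusion in \eqref{one}, and the other follows from \eqref{restrict}.
\end{proof}

\subsection{Trace Theorem}

\begin{thm}[Gro\ss{}e--Schneider]\label{main}
Let $(M^n,N^k)$ be of bounded geometry, let $1<p<\infty$, and let $s':=s-\frac{n-k}{p}>0$. Then the restriction $f\mapsto f|_N$ extends from $\cD(M)$ to a bounded linear operator
\[
\Tr_N:H^s_p(M)\to B^{s'}_{p,p}(N),
\]
and there is a bounded linear operator $\Ex_M:B^{s'}_{p,p}(N)\to H^s_p(M)$ with $\Tr_N\circ\Ex_M=\Id$. In particular, $\Tr_N$ is onto.
\end{thm}

\begin{proof}
Take $\rho$ as in Lemma \ref{sheet} and a geodesic trivialization $(x_\alpha,\lambda_\alpha,h'_\alpha)_{\alpha\in I}$ of $N$ of radius $r=\rho/12$. Let $\sigma_\alpha$ be the chart that Lemma \ref{charts} assigns to $\lambda_\alpha$. The points $x_\alpha$ are $r/2$-separated in $N$, hence $r/4$-separated in $M$ by Lemma \ref{sheet}. So Lemma \ref{loc} applies to the $\sigma_\alpha$. Fix $\chi\in\cD(B^n_{2r})$ with $\chi=1$ on $B^n_r$. For a function $w$ on $N$ we write $w_\alpha=(h'_\alpha w)\circ\lambda_\alpha$, as in \eqref{norm}.

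\smallskip
\emph{1. Step: The trace.} Put $\varphi_\alpha(y,t)=\chi(y,t)\,h'_\alpha(\lambda_\alpha(y))$. For $f\in\cD(M)$, identity \eqref{restrict} gives $(f|_N)_\alpha=\tr\big(\varphi_\alpha\cdot(f\circ\sigma_\alpha)\big)$. By Theorem \ref{flat} and \eqref{cut},
\[
\Vert f|_N\Vert^p_{B^{s'}_{p,p}(N)}=\sum_\alpha\Vert(f|_N)_\alpha\Vert^p_{B^{s'}_{p,p}(\rk)}\lesssim\sum_\alpha\Vert\varphi_\alpha\cdot(f\circ\sigma_\alpha)\Vert^p_{H^s_p(\rn)}\lesssim\Vert f\Vert^p_{H^s_p(M)}.
\]
By Remark \ref{basic}, the restriction extends uniquely to a bounded operator $\Tr_N$.

\smallskip
\emph{2. Step: The extension.} For $w\in B^{s'}_{p,p}(N)$ put
\begin{equation}\label{Ex}
\Ex_Mw=\sum_\alpha(\chi\cdot\ext w_\alpha)\circ\sigma_\alpha^{-1}.
\end{equation}
This is linear in $w$. By \eqref{paste} and Theorem \ref{flat},
\[
\Vert\Ex_Mw\Vert^p_{H^s_p(M)}\lesssim\sum_\alpha\Vert\ext w_\alpha\Vert^p_{H^s_p(\rn)}\lesssim\sum_\alpha\Vert w_\alpha\Vert^p_{B^{s'}_{p,p}(\rk)}=\Vert w\Vert^p_{B^{s'}_{p,p}(N)}.
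\]
The same estimate for the tails shows that the series \eqref{Ex} converges in $H^s_p(M)$. For $v\in\cD(\rn)$, identities \eqref{restrict} and \eqref{one} give
\begin{equation}\label{local-tr}
\Tr_N\big[(\chi v)\circ\sigma_\alpha^{-1}\big]=\big(\chi(\cdot,0)\,\tr v\big)\circ\lambda_\alpha^{-1}\qquad\text{on all of }N.
\end{equation}
Both sides depend continuously on $v\in H^s_p(\rn)$ as distributions on $N$, so \eqref{local-tr} holds for all such $v$. For $v=\ext w_\alpha$ the right hand side is $h'_\alpha w$, because $\chi(\cdot,0)=1$ on $\supp w_\alpha$. Summing over $\alpha$ yields $\Tr_N\Ex_Mw=\sum_\alpha h'_\alpha w=w$.
\end{proof}

\section{Vector bundles}\label{sec-vb}

Let $M$ be of bounded geometry, and let $E\to M$ be a Riemannian or hermitian vector bundle with a metric connection. The bundle is \emph{of bounded geometry} if its curvature $R^E$ is bounded together with all covariant derivatives. A \emph{synchronous frame} $e$ over a normal chart is obtained from an orthonormal basis at the centre by radial parallel transport. For bundles of bounded geometry, the connection matrices $\omega_a$ of these frames, defined by $\nabla_{\partial_a}e=e\,\omega_a$, are uniformly smooth \cite[Theorem B]{Eic91}. The space $A(E)$ is defined by \eqref{norm}, applied to the components in synchronous frames.

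\begin{thm}[{cf.\ \cite[Theorem 47]{GS}}]
Let $(M,N)$ and $E$ be of bounded geometry, $1<p<\infty$ and $s'=s-\frac{n-k}{p}>0$. Then restriction extends to a bounded operator $H^s_p(E)\to B^{s'}_{p,p}(E|_N)$ with a bounded linear right inverse.
\end{thm}

\begin{proof}
Let $\iota$ be either $\Id_M$ or the inclusion of $N$. The bundle $\iota^*E$ has curvature $(R^E\circ\iota)*d\iota*d\iota$, so it is of bounded geometry by the product rule. With $u=\kappa^{-1}\circ\iota\circ\lambda$ as in Lemma \ref{maps}, let $e$ and $e'$ be synchronous frames of $E$ over $\kappa$ and of $\iota^*E$ over $\lambda$, with connection matrices $\omega_a$ and $\omega'_i$. Write $e'=(e\circ\iota)\,G$ with a unitary matrix function $G$ on the domain of $u$. Covariant differentiation gives
\[
\partial_iG=G\,\omega'_i-\partial_iu^a\,(\omega_a\circ u)\,G.
\]
By induction on the order, the functions $G$ and $G^{-1}=G^*$ are uniformly smooth.

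In the setting of the proof of Theorem \ref{main}, let $e_\alpha$, $e'_\alpha$ and $G_\alpha$ belong to $\kappa_{x_\alpha}$ and $\lambda_\alpha$. At the point $\sigma_\alpha(y,t)$ we use the frame $e_\alpha G_\alpha(y)$. By the above, it differs from the synchronous frames over the charts $\kappa_\beta$ by uniformly smooth unitary matrices. In the proof of Lemma \ref{loc} their entries are absorbed into the cut-off functions, so that lemma and Remark \ref{basic} hold for sections. For $t=0$ our frame is $e'_\alpha$, the one used in the norm of $B^{s'}_{p,p}(E|_N)$. Hence both steps of the proof of Theorem \ref{main} apply, with $\tr$ and $\ext$ acting on each component.
\end{proof}

\section{Outlooks}\label{sec-out}

\subsection{Submanifolds without a collar}

According to \cite[Remark 33]{GS}, the trace stays bounded if the collar is replaced by a finite overlap condition on local tubes. Our proof leads to a condition that is necessary as well as sufficient.

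\begin{thm}
Assume (i), (ii) and (iv) of Definition \ref{pair}, and let $1<p<\infty$ and $s'=s-\frac{n-k}{p}>0$. Restriction extends to a bounded operator $H^s_p(M)\to B^{s'}_{p,p}(N)$ if, and only if,
\begin{equation}\label{volume}
\sup_{z\in M}\vol_N\big(N\cap B^M_1(z)\big)<\infty.
\end{equation}
\end{thm}

\begin{proof}
By volume comparison, balls in $M$ of one fixed radius are covered by boundedly many balls of any other fixed radius. So the radius in \eqref{volume} is immaterial. Take $\rho$ from Lemma \ref{charts}, and $r$, $x_\alpha$, $\chi$ as in the proof of Theorem \ref{main}.

The balls $B^N_{r/4}(x_\alpha)$ are disjoint and have volume $\gtrsim1$ by Theorem \ref{eich}. If $x_\alpha\in B^M_R(z)$, then $B^N_{r/4}(x_\alpha)\subset B^M_{2R}(z)$. Thus \eqref{volume} implies that $(x_\alpha)$ is sparse in $M$. This is the only consequence of the collar used in Step 1.

Conversely, let the trace be bounded. The functions $f_z=\chi\circ\kappa_z^{-1}$, $z\in M$, are bounded in $H^s_p(M)$ by \eqref{paste} for a single chart. Since $B^{s'}_{p,p}(N)\hookrightarrow L_p(N)$, we get $\vol_N(N\cap B^M_r(z))\leq\Vert f_z|_N\Vert^p_{L_p(N)}\lesssim1$.
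\end{proof}

\subsection{Triebel-Lizorkin and Besov spaces}\label{sec-F}

For $0<p,q<\infty$ or $p=q=\infty$, the space $F^s_{p,q}(M)$ is defined by \eqref{norm} with $A=F^s_{p,q}$, with a supremum if $p=\infty$. For $0<p,q\leq\infty$ one puts
\[
B^s_{p,q}(M)=\big(F^{s_0}_{p,p}(M),F^{s_1}_{p,p}(M)\big)_{\Theta,q},\qquad s_0<s=(1-\Theta)s_0+\Theta s_1<s_1.
\]
This does not depend on $s_0$ and $s_1$, and $B^s_{p,p}(M)=F^s_{p,p}(M)$, see \cite[Sections 7.2.2, 7.3.1]{Tri92}. We assume
\begin{equation}\label{cond}
s'=s-\frac{n-k}{p}>k\max\Big(0,\frac1p-1\Big)
\end{equation}
and use two Euclidean results.
\begin{itemize}
\item[(E1)] Multiplication by a smooth function with bounded derivatives of all orders $\geq0$ is bounded on $F^s_{p,q}(\rn)$. So is composition with a diffeomorphism of $\rn$ whose derivatives of positive order are bounded and whose Jacobian determinant is bounded away from zero. The operator norms are controlled by finitely many of these bounds \cite[Sections 4.2.2, 4.3.2]{Tri92}.
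\item[(E2)] The operator $\tr:F^s_{p,q}(\rn)\to F^{s'}_{p,p}(\rk)$ is bounded and has a bounded linear right inverse that does not depend on $s$. See \cite[Section 2.7.2]{Tri83} and \cite{FJS} for $k=n-1$. The general case follows by iteration, since \eqref{cond} for $k$ implies \eqref{cond} for every dimension between $k$ and $n$.
\end{itemize}

\begin{thm}[{cf.\ \cite[Theorem 59]{GS}}]
Let $(M,N)$ be of bounded geometry, and assume \eqref{cond}. For the above ranges of $p$ and $q$, the operators
\[
\Tr_N:F^s_{p,q}(M)\to B^{s'}_{p,p}(N)\qquad\text{and}\qquad\Tr_N:B^s_{p,q}(M)\to B^{s'}_{p,q}(N)
\]
are bounded and have bounded linear right inverses.
\end{thm}

\begin{proof}
We first check Lemma \ref{change} for $A=F^s_{p,q}$, allowing the constant to depend also on an upper bound for the diameter of $\supp\varphi$ and a lower bound for its distance to $\rn\setminus U$. Fix $\eta\in\cD(B^n_2)$ with $\eta=1$ on $B^n_1$. For $a\in\supp\varphi$ let $P_a$ be the first order Taylor polynomial of $\mu$ at $a$, and put
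\[
\mu_a=P_a+\eta\big((\cdot-a)/\varepsilon\big)\,(\mu-P_a).
\]
Then $\Vert d\mu_a-d\mu(a)\Vert\lesssim\varepsilon$ on $\rn$. So for a small $\varepsilon$ depending only on the given bounds, $\mu_a$ is a diffeomorphism as in (E1) that agrees with $\mu$ on $a+B^n_\varepsilon$. Split $\varphi$ by a partition of unity into boundedly many pieces supported in such balls, and apply (E1) to each piece.

Consequently, Lemma \ref{loc} holds for $F^s_{p,q}$ whenever the $\varphi_\alpha$ are supported in a fixed compact subset of $B^n_\rho$, as they are in all our applications. Quasi-norms cause no change, because the triangle inequality is applied only to boundedly many terms. For $p,q<\infty$, Remark \ref{basic} gives completeness and density as before, and the proof of Theorem \ref{main} applies with (E2) in place of Theorem \ref{flat}. For $p=q=\infty$ all functions involved are continuous and $\Tr_N$ is the pointwise restriction. The identities in both steps then hold pointwise and \eqref{Ex} is locally finite, so no density argument is needed.

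Finally, choose $s_0<s<s_1$ such that $s_0$ satisfies \eqref{cond}. The operators $\Tr_N$ and $\Ex_M$ for $F^{s_1}_{p,p}$ are restrictions of those for $F^{s_0}_{p,p}$. Real interpolation gives the claim for $B^s_{p,q}$.
\end{proof}

\end{document}
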